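\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary proof of uniqueness\\
in the Calder\'on problem with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kenig, Sj\"ostrand and Uhlmann
\cite{KSU} that, in dimension $n\ge 3$, a bounded potential is determined by
Dirichlet data supported near the back face of the boundary and Neumann data
measured near the front face. We choose the solutions so that their products
converge to the power $2-n$ of an affine function. Differentiating with respect
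to the coefficients of that function gives the moments of the potential.
The proof uses no microlocal analysis and no Radon, ray or Fourier transform.
\end{abstract}

\noindent{\bf Keywords and Phrases:} Dirichlet to Neumann map, Carleman
estimates, Runge approximation, moments.

\smallskip
\noindent{\bf Mathematics Subject Classification 2020:} 35R30

\section{Introduction}

Calder\'on \cite{C} asked whether voltages and currents on the surface of a body
reveal the conductivity inside it. For regular conductivities this is a question
about the Dirichlet to Neumann map of a Schr\"odinger operator. Sylvester and
Uhlmann \cite{SU} answered it in dimension $n\ge3$, for data on the whole
boundary, by means of complex geometrical optics solutions. Bukhgeim and Uhlmann
\cite{BU} showed that measurements on roughly half of the boundary suffice.
Kenig, Sj\"ostrand and Uhlmann \cite{KSU} allowed much smaller measurement sets,
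and also restricted the support of the Dirichlet data.

The proof in \cite{KSU} ends with an FBI transform and the microlocal form of
Holmgren's theorem. Later proofs go through integral geometry. Dos Santos
Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}, who leave the Dirichlet
data unrestricted, reduce the question to a Radon transform with restricted data;
see also \cite{NS}. Imanuvilov and Yamamoto \cite{IY} give a proof without
microlocal analysis for $n=3$, based on the Radon transform. Kenig and Salo
\cite{KS1,KS2} use an attenuated geodesic ray transform. Each of these works also
goes beyond \cite{KSU} in directions that we do not pursue. More recently,
uniqueness from a single boundary patch has been announced for smooth Riemannian
metrics \cite{OAI}; see also \cite{UW} for a local result in dimension three. Our
purpose is to prove the theorem of \cite{KSU}, for bounded potentials and all
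$n\ge 3$, by elementary means.

To state it, let $\Omega\subset\R^n$, $n\ge3$, be a bounded connected open set
with $C^\infty$ boundary and exterior unit normal $\nu$. For
$q\in L^\infty(\Omega)$, possibly complex valued, write $P_q=-\Delta+q$. We
consider potentials for which
\begin{equation}\label{inj}
P_q:H^2(\Omega)\cap H^1_0(\Omega)\to L^2(\Omega)\quad\text{is injective.}
\end{equation}
Each $f\in H^{1/2}(\dO)$ is then the trace of a unique $u\in H^1(\Omega)$ with
$P_qu=0$, and one sets $\mathcal N_qf=\partial_\nu u\in H^{-1/2}(\dO)$. Fix a
point $x_0$ outside the convex hull of $\Ob$. The closed front and back faces
seen from $x_0$ are
\[
F=\{x\in\dO;\ (x-x_0)\cdot\nu(x)\le0\},\qquad
B=\{x\in\dO;\ (x-x_0)\cdot\nu(x)\ge0\}.
\]

\begin{theo}[{\cite[Theorem 1.1]{KSU}}]\label{main}
Let $\widetilde F\supset F$ and $\widetilde B\supset B$ be open subsets of $\dO$.
If $q_1,q_2\in L^\infty(\Omega)$ satisfy \eqref{inj} and
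\begin{equation}\label{data}
\mathcal N_{q_1}f=\mathcal N_{q_2}f\ \text{ in }\widetilde F
\quad\text{whenever } f\in H^{1/2}(\dO),\
\operatorname{supp}f\subset\widetilde B,
\end{equation}
then $q_1=q_2$.
\end{theo}

Theorem 1.2 of \cite{KSU} is the case $\widetilde B=\dO$. The corollaries for
star shaped domains and for conductivities follow as in that paper.

The main point of our proof is that \eqref{data} leads directly to
\begin{equation}\label{key}
\int_\Omega (q_1-q_2)(x)\,(\xi\cdot x+s)^{2-n}\,dx=0
\end{equation}
for an open set of parameters $(\xi,s)\in\R^n\times\R$. The left side is
analytic, and its Taylor coefficients at $(0,1)$ are nonzero multiples of the
moments of $q_1-q_2$. This observation takes the place of the microlocal and
integral geometric arguments above. We reach \eqref{key} by taking as amplitude a
power of the distance to a hyperplane.

The construction of solutions is also short. The Carleman estimate comes from one
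integration by parts, with no convexified weight or symbol calculus. Exact
solutions then come from an orthogonal projection, with no reflected wave. They
belong to $H^2(\Omega)$ and have smooth boundary values, so the traces of negative
order used in \cite{BU,KS1,KS2} are not needed. Apart from basic facts on Sobolev
spaces, we use only the solvability of the Dirichlet problem and the Weierstrass
approximation theorem.

To our knowledge, this choice of amplitude and the reduction to \eqref{key} are
new. The other ingredients have the following sources. The general strategy, the
logarithmic weight, the phase and the variation of the pole are those of
\cite{KSU}, and the complex variable $z$ of Section~\ref{cgo} is taken from
\cite{DKSU}. Section~\ref{carl} is the argument of \cite{BU} for a linear weight,
transported to the variable $\log|x|$ and written as an identity of Rellich type
\cite{Re}; compare \cite{KS1,LL}. The duality in Section~\ref{cgo} is that of the
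Runge theorem of Lax and Malgrange \cite{La,M}, which was made quantitative in
\cite{RS}. It is known that the remainder term can cancel unwanted boundary
values, see \cite{KS1,COST}. The integral \eqref{key} is a variant of the
Fantappi\`e transform, whose relation to moments is classical \cite{APS}.
Similar moment arguments for Riesz potentials go back to \cite{Ri}, and are
applied to products of harmonic functions in \cite{LS}.

Section~\ref{carl} contains the Carleman estimate and Section~\ref{cgo} the
construction of solutions. We derive \eqref{key} in Section~\ref{use} and conclude
in Section~\ref{last}.

\section{The Carleman estimate}\label{carl}

In this section and the next we assume $0\notin\Ob$, and write $r=|x|$ and
$X=x\cdot\nabla$. The norms of $L^2(\Omega)$ and $L^2(\dO)$ are $\|\cdot\|$ and
$\|\cdot\|_{\dO}$. The parameter $\tau\neq0$ is real, of either sign, and
constants $C$ do not depend on it. We fix an open set $\Gamma\subset\dO$ and a
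number $\delta>0$, and suppose that
\begin{equation}\label{sign}
(\sgn\tau)\;x\cdot\nu(x)\le-\delta\qquad\text{for }x\in\dO\setminus\Gamma .
\end{equation}

Let $w\in H^2(\Omega)\cap H_0^1(\Omega)$ and put $v=r^\tau w$. Then
\begin{equation}\label{conj}
r^\tau\Delta w=\Delta v-2\tau r^{-2}Xv+\tau(\tau+2-n)r^{-2}v .
\end{equation}
The vector field $W=2\re(\overline{Xv}\,\nabla v)-|\nabla v|^2x$ satisfies
\[
\dv W=2\re(\Delta v\,\overline{Xv})+(2-n)|\nabla v|^2,\qquad
x\cdot W=2|Xv|^2-r^2|\nabla v|^2 .
\]
Since $\nabla r^{2-n}=(2-n)r^{-n}x$ and $\dv(r^{-n}x)=0$, it follows that
\begin{align*}
2r^{2-n}\re(\Delta v\,\overline{Xv})&=\dv(r^{2-n}W)+2(n-2)r^{-n}|Xv|^2,\\
2r^{-n}\re(v\,\overline{Xv})&=\dv(r^{-n}|v|^2x).
\end{align*}
These vector fields are in $W^{1,1}(\Omega)$, so the divergence theorem applies.
On $\dO$ we have $v=0$ and $\nabla v=(\partial_\nu v)\nu$, hence
$W\cdot\nu=(x\cdot\nu)|\partial_\nu v|^2$. Multiplying \eqref{conj} by
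$-2r^{2-n}\overline{Xv}$ and integrating the real part, we therefore get
\begin{multline}\label{rellich}
2(2\tau+2-n)\int_\Omega r^{-n}|Xv|^2\,dx
-\int_{\dO}r^{2-n}(x\cdot\nu)|\partial_\nu v|^2\,dS\\
=-2\re\int_\Omega r^{2-n}\,(r^\tau\Delta w)\,\overline{Xv}\,dx .
\end{multline}

Suppose now that $|\tau|\ge n$ and that $\partial_\nu w=0$ on $\Gamma$, so that
$\partial_\nu v=r^\tau\partial_\nu w$ vanishes there too. Multiply
\eqref{rellich} by $\sgn\tau$. We have $(\sgn\tau)(2\tau+2-n)\ge|\tau|$, and $r$
lies between two positive constants on $\Ob$. Using \eqref{sign} for the boundary
term, we find
\[
|\tau|\,\|Xv\|^2+\|\partial_\nu v\|_{\dO}^2\le C\|r^\tau\Delta w\|\,\|Xv\| .
\]
This gives first $|\tau|\,\|Xv\|\le C\|r^\tau\Delta w\|$, and then
$|\tau|^{1/2}\|\partial_\nu v\|_{\dO}\le C\|r^\tau\Delta w\|$. Moreover
$\|v\|\le\|Xv\|$, because
$n\|v\|^2=-\int_\Omega X(|v|^2)\,dx\le2\|v\|\,\|Xv\|$. Consequently
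\[
|\tau|\,\|v\|+|\tau|^{1/2}\|\partial_\nu v\|_{\dO}
\le C\|r^\tau\Delta w\|
\le C\|r^\tau P_qw\|+C\|q\|_{L^\infty}\|v\| .
\]
For large $|\tau|$ the left side absorbs the last term, and we have proved the
following.

\begin{prop}\label{carleman}
Let $q\in L^\infty(\Omega)$ and assume \eqref{sign}. There are constants
$C,\tau_0$ such that
\[
|\tau|\,\|r^\tau w\|+|\tau|^{1/2}\|r^\tau\partial_\nu w\|_{\dO}
\le C\|r^\tau P_qw\|
\]
whenever $|\tau|\ge\tau_0$, $w\in H^2(\Omega)\cap H^1_0(\Omega)$ and
$\partial_\nu w=0$ on $\Gamma$.
\end{prop}

\section{Complex geometrical optics solutions by projection}\label{cgo}

Let $q$ satisfy \eqref{inj}. The Laplacian is an isomorphism from
$H^2(\Omega)\cap H^1_0(\Omega)$ onto $L^2(\Omega)$ \cite[Chapter 6]{E}, and $P_q$
is a compact perturbation of $-\Delta$. The map \eqref{inj} is therefore
bijective. Put
\[
S_q(\Gamma)=\{u\in H^2(\Omega);\ P_qu=0,\ u|_{\dO}\in C_0^\infty(\Gamma)\}.
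\]
Every $f\in C_0^\infty(\Gamma)$ is the trace of an element of $S_q(\Gamma)$, as
one sees by correcting a smooth extension of $f$. We shall use Green's formula in
the form
\begin{equation}\label{green}
\int_\Omega(P_qw)\,U\,dx=\int_\Omega w\,P_qU\,dx-\int_{\dO}(\partial_\nu w)\,U\,dS,
\end{equation}
valid for $w\in H^2(\Omega)\cap H^1_0(\Omega)$ and $U\in H^2(\Omega)$.

\begin{lemma}\label{runge}
Assume \eqref{inj} and \eqref{sign}. For $|\tau|\ge\tau_0$ and all
$U\in H^2(\Omega)$,
\[
\inf_{u\in S_q(\Gamma)}\|r^{-\tau}(u-U)\|
\le C\big(|\tau|^{-1}\|r^{-\tau}P_qU\|+|\tau|^{-1/2}\|r^{-\tau}U\|_{\dO}\big).
\]
\end{lemma}

\begin{proof}
The infimum equals $\|g\|$, where $g$ is the orthogonal projection of
$r^{-\tau}U$ onto the orthogonal complement of $r^{-\tau}S_q(\Gamma)$ in
$L^2(\Omega)$. Let $w\in H^2(\Omega)\cap H^1_0(\Omega)$ solve
$P_qw=r^{-\tau}\overline g$. For $u\in S_q(\Gamma)$, formula \eqref{green} gives
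\[
0=\int_\Omega\overline g\,r^{-\tau}u\,dx=-\int_{\dO}(\partial_\nu w)\,u\,dS .
\]
The trace of $u$ is arbitrary in $C_0^\infty(\Gamma)$, so $\partial_\nu w=0$ on
$\Gamma$. Thus Proposition~\ref{carleman} applies to $w$, and
$\|r^\tau P_qw\|=\|g\|$. By \eqref{green} again and the Cauchy--Schwarz
inequality,
\begin{align*}
\|g\|^2=\int_\Omega\overline g\,r^{-\tau}U\,dx
&=\int_\Omega w\,P_qU\,dx-\int_{\dO}(\partial_\nu w)\,U\,dS\\
&\le C\|g\|\big(|\tau|^{-1}\|r^{-\tau}P_qU\|
+|\tau|^{-1/2}\|r^{-\tau}U\|_{\dO}\big).\qedhere
\end{align*}
\end{proof}

It remains to choose $U$. Suppose that $\Ob\subset\{x_n>0\}$, write
$x=(x_1,x')\in\R\times\R^{n-1}$, and set
\begin{equation}\label{za}
z=x_1+i|x'|,\qquad a=x_n^{1-n/2}.
\end{equation}
Both functions are smooth near $\Ob$, since $|x'|\ge x_n>0$ there, and $|z|=r$.
From $\nabla z=(1,ix'/|x'|)$ we obtain
\[
\nabla z\cdot\nabla z=0,\qquad \Delta z=\frac{i(n-2)}{|x'|},\qquad
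2\nabla z\cdot\nabla a=\frac{2ix_n\partial_{x_n}a}{|x'|}=\frac{i(2-n)a}{|x'|}.
\]
Hence, for every integer $\tau$,
\[
\Delta(z^\tau a)
=\tau z^{\tau-1}(a\Delta z+2\nabla z\cdot\nabla a)+z^\tau\Delta a
=z^\tau\Delta a .
\]
For $U=z^\tau a$ the two norms on the right in Lemma~\ref{runge} are thus
$\|P_qa\|$ and $\|a\|_{\dO}$, which do not depend on $\tau$. This proves:

\begin{prop}\label{solutions}
Assume \eqref{inj}, \eqref{sign} and $\Ob\subset\{x_n>0\}$. If $\tau$ is an
integer and $|\tau|\ge\tau_0$, then $S_q(\Gamma)$ contains a function
\[
u=z^\tau(a+b)\qquad\text{with}\qquad\|b\|\le C|\tau|^{-1/2}.
\]
\end{prop}

\section{Use of the boundary measurements}\label{use}

We now work under the hypotheses of Theorem~\ref{main}, and start with the usual
integral identity. Let $u_1\in S_{q_1}(\widetilde B)$ and
$u_2\in S_{q_2}(\widetilde F)$. Take $\widetilde u\in S_{q_2}(\widetilde B)$ with
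the same trace as $u_1$. Then $w=\widetilde u-u_1$ belongs to
$H^2(\Omega)\cap H^1_0(\Omega)$ and solves $P_{q_2}w=(q_1-q_2)u_1$. By
\eqref{data}, $\partial_\nu w$ vanishes on $\widetilde F$, while $u_2$ vanishes on
the rest of $\dO$. Formula \eqref{green}, with $q=q_2$ and $U=u_2$, gives
\begin{equation}\label{orth}
\int_\Omega(q_1-q_2)\,u_1u_2\,dx=0 .
\end{equation}

The sets $\dO\setminus\widetilde B$ and $\dO\setminus\widetilde F$ are compact and
disjoint from $B$ and $F$ respectively. So there is $\delta>0$ such that
\begin{equation}\label{margin}
(x-x_0)\cdot\nu\le-2\delta\ \text{ on }\dO\setminus\widetilde B,\qquad
(x-x_0)\cdot\nu\ge2\delta\ \text{ on }\dO\setminus\widetilde F .
\end{equation}
Consider the open sets
\begin{align*}
A&=\{(\xi,s)\in\R^n\times\R;\ \xi\cdot x+s>0\text{ for all }x\in\Ob\},\\
A_0&=\{(\xi,s)\in A;\ |\xi\cdot x_0+s|<\delta|\xi|\}.
\end{align*}
Since $x_0$ is outside the convex hull of $\Ob$, there is $\xi$ with
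$\xi\cdot(x-x_0)>0$ on $\Ob$. Then $(\xi,-\xi\cdot x_0)\in A_0$, so $A_0$ is not
empty.

\begin{prop}\label{vanish}
The identity \eqref{key} holds for every $(\xi,s)\in A_0$.
\end{prop}

\begin{proof}
We have $\xi\ne0$, and the hyperplane $\xi\cdot x+s=0$ contains a point $y$ with
$|y-x_0|<\delta$. For this proof, take orthonormal coordinates with origin $y$ in
which the affine function $\xi\cdot x+s$ becomes $|\xi|x_n$. Then
$\Ob\subset\{x_n>0\}$. By \eqref{margin}, $x\cdot\nu\le-\delta$ on
$\dO\setminus\widetilde B$ and $x\cdot\nu\ge\delta$ on
$\dO\setminus\widetilde F$. Thus \eqref{sign} holds for $\Gamma=\widetilde B$ when
$\tau>0$, and for $\Gamma=\widetilde F$ when $\tau<0$. For large integers $k$,
Proposition~\ref{solutions} provides
\[
u_1=z^{k}(a+b_1)\in S_{q_1}(\widetilde B),\qquad
u_2=z^{-k}(a+b_2)\in S_{q_2}(\widetilde F),
\]
with $\|b_j\|\le Ck^{-1/2}$. As $k\to\infty$, the product
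$u_1u_2=(a+b_1)(a+b_2)$ tends to $a^2=x_n^{2-n}$ in $L^1(\Omega)$. Since $q_1-q_2$
is bounded, \eqref{orth} gives $\int_\Omega(q_1-q_2)\,x_n^{2-n}\,dx=0$. This is
\eqref{key}, up to the factor $|\xi|^{2-n}$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{last}

For $(\xi,s)\in A$, let $T(\xi,s)$ be the left side of \eqref{key}. The same
integral defines a holomorphic function of the complex parameters $(\xi,s)$ whose
real part is in $A$, so $T$ is real analytic on $A$. The set $A$ is convex, and
$T$ vanishes on the nonempty open subset $A_0$ by Proposition~\ref{vanish}. Hence
$T=0$ on all of $A$.

Now $A$ contains the point $(\xi,s)=(0,1)$. For every multi-index $\alpha$ we get
\[
0=\partial_\xi^\alpha T(0,1)
=\Big(\prod_{j=0}^{|\alpha|-1}(2-n-j)\Big)\int_\Omega(q_1-q_2)\,x^\alpha\,dx .
\]
The product is nonzero because $n\ge3$. So $q_1-q_2$ is orthogonal to all
polynomials. These are dense in $L^2(\Omega)$ by the Weierstrass approximation
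theorem, and therefore $q_1=q_2$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{APS} M.~Andersson, M.~Passare, R.~Sigurdsson, \emph{Complex convexity and
analytic functionals}, Progr. Math. 225, Birkh\"auser, 2004.

\bibitem{BU} A.~L.~Bukhgeim, G.~Uhlmann, \emph{Recovering a potential from partial
Cauchy data}, Comm. Partial Differential Equations 27 (2002), 653--668.

\bibitem{C} A.~P.~Calder\'on, \emph{On an inverse boundary value problem}, Seminar
on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro,
1980, 65--73.

\bibitem{COST} F.~J.~Chung, P.~Ola, M.~Salo, L.~Tzou, \emph{Partial data inverse
problems for Maxwell equations via Carleman estimates}, arXiv:1502.01618.

\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann,
\emph{Determining a magnetic Schr\"odinger operator from partial Cauchy data},
Comm. Math. Phys. 271 (2007), 467--488.

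\bibitem{E} L.~C.~Evans, \emph{Partial differential equations}, 2nd ed., Amer.
Math. Soc., 2010.

\bibitem{IY} O.~Yu.~Imanuvilov, M.~Yamamoto, \emph{Uniqueness for inverse boundary
value problems by Dirichlet-to-Neumann map on subboundaries}, Milan J. Math. 81
(2013), 187--258; arXiv:1303.2159.

\bibitem{KS1} C.~E.~Kenig, M.~Salo, \emph{The Calder\'on problem with partial data
on manifolds and applications}, Anal. PDE 6 (2013), 2003--2048; arXiv:1211.1054.

\bibitem{KS2} C.~E.~Kenig, M.~Salo, \emph{Recent progress in the Calder\'on problem
with partial data}, Contemp. Math. 615 (2014), 193--222; arXiv:1302.4218.

\bibitem{KSU} C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, \emph{The Calder\'on problem
with partial data}, Ann. of Math. 165 (2007), 567--591; arXiv:math/0405486.

\bibitem{La} P.~D.~Lax, \emph{A stability theorem for solutions of abstract
differential equations, and its application to the study of the local behavior of
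solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{LL} Z.~Li, Q.~L\"u, \emph{Carleman estimates for second order elliptic
operators with limiting weights, an elementary approach}, arXiv:2310.00700.

\bibitem{LS} T.~Liimatainen, M.~Salo, \emph{Applications of the Stone--Weierstrass
theorem in the Calder\'on problem}, arXiv:2404.01152.

\bibitem{M} B.~Malgrange, \emph{Existence et approximation des solutions des
\'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann.
Inst. Fourier 6 (1956), 271--355.

\bibitem{NS} A.~Nachman, B.~Street, \emph{Reconstruction in the Calder\'on problem
with partial data}, Comm. Partial Differential Equations 35 (2010), 375--390.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem
from one boundary patch}, preprint, 24 September 2026,
\texttt{github.com/openai/math}.

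\bibitem{Re} F.~Rellich, \emph{Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem{Ri} M.~Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels},
Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem{RS} A.~R\"uland, M.~Salo, \emph{Quantitative Runge approximation and
inverse problems}, Int. Math. Res. Not. (2019), 6216--6234.

\bibitem{SU} J.~Sylvester, G.~Uhlmann, \emph{A global uniqueness theorem for an
inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem{UW} G.~Uhlmann, Y.~Wang, \emph{The partial data Calder\'on problem in
dimension three}, arXiv:2606.10247.

\end{thebibliography}
\end{document}
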